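\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ww}{\mathbf{W}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\hc}{\mathcal{H}}

\title{A short proof of the density of Brownian orbits\\
under the L\'evy transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The L\'evy transformation sends a Brownian motion $W$ to $|W|-L$, where $L$ is
its local time at $0$. Malric proved that almost every orbit is dense in Wiener
space for uniform convergence on compact sets. Brossard and Leuridan obtained
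the same conclusion for a finer topology, which also controls the zeros.

We give a short, self-contained proof of the finer statement. It rests on a
maximum principle for the martingale $P[A|\fc_t]$ of an invariant event $A$:
with positive probability, the path goes quickly to a given level while this
martingale loses as little as we wish.
\end{abstract}

\begin{flushleft}
{\it Mathematics Subject Classification}: 37A50, 28D05, 60J65.\\
{\it Keywords}: Brownian motion, L\'evy transformation, dense orbits,
martingale.
\end{flushleft}

\section*{Introduction}

Let $W$ be the canonical process on
$\ww=\{w\in\mathcal{C}(\rr_+,\rr):w(0)=0\}$ under the Wiener measure $P$, and
let $L$ be its local time at $0$. By Tanaka's formula and L\'evy's
characterization,
$$T(W)=|W|-L=\int_0^\cdot\sgn(W_s)\,dW_s$$
is a Brownian motion. This defines, up to a null set, a measure-preserving map
$T:\ww\to\ww$, the L\'evy transformation. We write $W^n=T^n(W)$.

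The ergodicity of $T$ is a question recorded by Revuz and Yor~\cite{RY}. Malric
proved that the zeros of the iterates $W^n$ are dense in $\rr_+$~\cite{M03}, and
later that almost every orbit is dense in $\ww$ for the topology of uniform
convergence on compact sets, or CU topology~\cite{M12}. Brossard and
Leuridan~\cite{BL} gave a second proof, valid for a finer topology.
Prokaj~\cite{P13,P14} found sufficient conditions for $T$ to be mixing and
exact, and a recent preprint of Ling~\cite{Ling} verifies one of them. Exactness
implies the density of orbits, but that route is much longer than the one taken
here (see Section~\ref{comparison}).

Let us recall the topology of~\cite{BL}. For $f\in\ww$, let $Z(f)$ be the zero
set of $f$, $Z_t(f)=Z(f)\cap[0,t]$ and $\|f\|_t=\max_{[0,t]}|f|$. Put
$$d^{CZ}_t(f,g)=\inf\big\{\delta>0:\ Z_{t-\delta}(f)\subset Z(g)+(-\delta,\delta),
\ Z_{t-\delta}(g)\subset Z(f)+(-\delta,\delta)\big\}.$$
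In the topology of uniform convergence on compact sets with control of the
zeros, or CUCZ topology, a base of neighbourhoods of $f$ consists of the sets
$$V_t(f,\rho,\delta)=\{g\in\ww:\ \|g-f\|_t<\rho,\ d^{CZ}_t(f,g)<\delta\},
\qquad t,\rho,\delta>0.$$
Our purpose is a short proof of the main theorem of~\cite{BL}.

\begin{theo}\label{main}{\bf (Density of orbits)}
For almost every $w\in\ww$, the orbit $\{T^n(w):n\ge0\}$ is dense in $\ww$ for
the CUCZ topology, and hence for the CU topology.
\end{theo}

We assume no earlier result on the iterates of $T$. The proof uses the basic
properties of local time, the strong Markov property and elementary martingale
theory. It has three ideas.

\paragraph{Following a martingale.}
It is enough to show that an invariant event $A$ of positive probability charges
every uniform tube. We therefore try to keep $W$ in a tube while keeping
$M_t=P[A|\fc_t]$ positive. Leaving $W$ free for a time $\delta$ costs only
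$O(\delta^2)$ in $M$. So all we need is a way to bring $W$ back to the centre of
the tube quickly and at almost no cost.

\paragraph{Choosing a direction at a zero.}
For each $k$, the process $M$ is a function of $|W^k|$. After a zero of $W^k$,
we can thus choose the direction of $W^k$ without affecting $M$. This also
decides the direction of $W$, until an iterate of lower index vanishes.

\paragraph{Taking the least index.}
We subtract from $M$ small penalties for distance and for delay, and consider
the least $k$ such that $W^k$ can vanish at a near-maximum of the penalized
process. A step towards the centre from such a point increases that process.
The step cannot end at a zero of lower index, and it cannot be long. So it ends
at the centre.

\subsection*{Plan of the article}

Section~\ref{general} contains two elementary lemmas, on invariant events and
on signs of excursions. Section~\ref{topology} shows that the CU and CUCZ
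topologies have the same dense sets. Section~\ref{zeros} reproves the density of
the zeros. The maximum principle is in Section~\ref{recentring}, and the theorem
is deduced in Section~\ref{approximation}. Section~\ref{comparison} compares
the argument with earlier ones and says what is borrowed from them.

\section{General results}\label{general}

\subsection{Reminders on the L\'evy transformation}

Let $(\fc_t)$ be the completed natural filtration of $W$. For a path $w$, write
$\underline{w}(t)=\min_{[0,t]}w$ and $\overline{w}(t)=\max_{[0,t]}w$. We use the
following classical facts \cite[Chapter VI]{RY}, which hold almost surely.
\begin{enumerate}
\item[(a)] Each $W^n$ is an $(\fc_t)$-Brownian motion.
\item[(b)] $W^{n+1}$ is a measurable function of $|W^n|$, and
$|W^n|=W^{n+1}-\underline{W^{n+1}}$.
\item[(c)] The local time of $W^n$ at $0$ is constant on intervals where
$W^n\ne0$. Hence, if none of $W^0,\ldots,W^{k-1}$ vanishes in the interior of an
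interval, then for each $j\le k$ the increments of $W^j$ on that interval are
those of $W$ multiplied by the constant sign $\prod_{i<j}\sgn W^i$.
\end{enumerate}

\subsection{The martingale of an invariant event}

An event $A$ is \emph{invariant} if $T^{-1}(A)=A$ almost surely. Since $T$
preserves $P$, the inclusion $A\subset T^{-1}(A)$ is sufficient. The
\emph{martingale of $A$} is the continuous version $M$ of
$(P[A|\fc_t])_{t\ge0}$. It takes values in $[0,1]$ and starts at $P(A)$.

\begin{lemm}\label{even}{\bf (The martingale ignores signs)}
If $A$ is invariant, then for each $k\ge0$, both $\ind_A$ and the process $M$
are almost surely measurable functions of $|W^k|$.
\end{lemm}

\begin{proof}
We have $\ind_A=\ind_A(W^{k+1})$ almost surely. By (a), the increments of
$W^{k+1}$ after time $t$ are independent of $\fc_t$, so $M_t$ is a function of
$(W^{k+1}_u)_{u\le t}$. Conclude by (b) and the continuity of $M$.
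\end{proof}

\subsection{Prescribing the signs of excursions}

\begin{lemm}\label{signs}{\bf (Staying almost nonnegative)}
Let $\beta$ be a Brownian motion from $0$, independent of a $\sigma$-field
$\gc$, and let $\hc=\gc\vee\sigma(|\beta|)$. Let $H\in\hc$ have positive
probability, and let $\eta$ and $\xi$ be $\hc$-measurable with values in
$(0,\infty)$. Then
$$P\big[H\,;\ \beta>-\eta\text{ on }[0,\xi]\big]>0.$$
\end{lemm}

\begin{proof}
After shrinking $H$, we may replace $\eta$ by a smaller constant and $\xi$ by a
larger one. We may also assume that, on $H$, at most $N$ excursions of $|\beta|$
reach the height $\eta$ by time $\xi$, for some constant $N$.

Let $D_0=0$, and let the stopping time $D_i$ be the end of the $i$-th excursion
of $|\beta|$ that reaches $\eta$. Changing the sign of $\beta$ on
$[D_{i-1},D_i]$ preserves its law and its absolute value. Among the excursions
that reach $\eta$, it flips only the $i$-th. The signs of the first $N$ of them
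are therefore uniform on $\{-1,1\}^N$ and independent of $\hc$. So the
probability in the statement is at least $2^{-N}P(H)$.
\end{proof}

\section{Control of the zeros}\label{topology}

A zero at which a path changes sign survives small uniform perturbations. This
lets us work with the CU topology only.

\begin{lemm}\label{cucz}{\bf (From CU to CUCZ)}
Each set $V_t(f,\rho,\delta)$ contains a nonempty CU-open set. Hence every
CU-dense subset of $\ww$ is CUCZ-dense.
\end{lemm}

\begin{proof}
Let $\gamma=\delta/4$. Choose distinct points $z_1,\ldots,z_N$ of $Z_t(f)$ such
that every point of $Z_t(f)$ is within $\gamma$ of one of them. Choose disjoint
nonempty open intervals $J_i\subset(z_i,z_i+\gamma)$ on which $|f|<\rho/2$. They
do not meet the compact set
$K=\{u\in[0,t]:\operatorname{dist}(u,Z(f))\ge\gamma\}$.

Let $O$ be the set of $g\in\ww$ that satisfy $\|g-f\|_t<\rho$, have no zero in
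$K$, and take both signs on each $J_i$. This set is CU-open. It is nonempty:
modify $f$ inside the intervals $J_i$ only, keeping its absolute value below
$\rho/2$ there. If $g\in O$, each zero in $[0,t]$ of either $f$ or $g$ is at
distance less than $2\gamma$ from a zero of the other. Thus
$d^{CZ}_t(f,g)\le2\gamma<\delta$.
\end{proof}

\section{Density of the zeros of the iterates}\label{zeros}

In this section we prove the theorem of~\cite{M03}. As in
\cite[Section 6.1]{BL}, we approach the null path by iterating the map
$r\mapsto\overline{r}-r$.

\begin{lemm}\label{flatten}{\bf (Flattening a nonnegative path)}
Let $r_0\in\ww$ be nonnegative, and set $r_{n+1}=\overline{r_n}-r_n$. Then
$r_n\to0$ uniformly on compact sets.
\end{lemm}

\begin{proof}
From $0\le r_{n+1}\le\overline{r_n}$ we get
$\overline{r_{n+1}}\le\overline{r_n}$, and then
$r_{n+2}-r_n=\overline{r_{n+1}}-\overline{r_n}\le0$.

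Fix $t$, and let $h=\lim_n\overline{r_n}(t)$. Let $u_n\le t$ be the first time
at which $r_n$ reaches $h$. The sequence $(u_n)$ is nondecreasing; call its
limit $u$. Since $r_n(u_{n+2j})\ge r_{n+2j}(u_{n+2j})=h$ for all $j\ge0$, we
have $r_n(u)\ge h$ for every $n$. Therefore
$$2h\le r_n(u)+r_{n+1}(u)=\overline{r_n}(u)\le\overline{r_n}(t)
\longrightarrow h,$$
and $h=0$.
\end{proof}

\begin{prop}\label{dense}{\bf (Density of the zeros)}
Almost surely, $\bigcup_{n\ge0}Z(W^n)$ is dense in $\rr_+$.
\end{prop}

\begin{proof}
Fix $0<s<t$ and $\epsilon>0$. Let $A$ be the event that no $W^n$ vanishes on
$[s,t]$ and that $|W_t-W_s|>\epsilon$. Since $W_t\ne W_s$ almost surely, it is
enough to prove $P(A)=0$. By (c), $A\subset T^{-1}(A)$ almost surely, so $A$ is
invariant.

Suppose that $P(A)>0$. Let $S$ be the support, for the CU topology, of the law
of $|W|$ under $P[\,\cdot\,|A]$. It is a nonempty closed set of nonnegative
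paths. By (b) and invariance,
$$(\ind_A,|W|)=\big(\ind_A(W^1),\,W^1-\underline{W^1}\big)\quad
\text{has the same law as}\quad(\ind_A,\,W-\underline{W}).$$
So $S$ is also the support of the law of $W-\underline{W}$ under
$P[\,\cdot\,|A]$.

Let $r\in S$ and $v,\eta>0$. The event $H=A\cap\{\|\,|W|-r\|_v<\eta\}$ has
positive probability, and by Lemma~\ref{even} it depends only on $|W|$. By
Lemma~\ref{signs} applied to $-W$, we have $W<\eta$ on $[0,v]$ on a part of $H$
of positive probability. On that part $\|W+r\|_v<3\eta$, and so
$$\|(W-\underline{W})-(\overline{r}-r)\|_v<6\eta.$$
This shows that $\overline{r}-r\in S$. Lemma~\ref{flatten} now gives $0\in S$,
which is impossible because $\|W\|_t>\epsilon/2$ on $A$.
\end{proof}

\section{Bringing the path to a given level}\label{recentring}

The next proposition is the main step. It says that $W$ can be led to a level
$z$, as fast as we wish, while any strict lower bound on $M$ is kept.

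\begin{prop}\label{key}{\bf (Recentring)}
Let $M$ be the martingale of an invariant event. Fix $s,m\ge0$, $z\in\rr$ and
$R,\delta>0$. Let $B\in\fc_s$ be an event of positive probability on which
$|W_s-z|<R$ and $M_s>m$. Put
$$\zeta=\inf\big\{t\ge s:\ W_t\in\{z-R,\,z,\,z+R\}\big\}.$$
Then $P[B\,;\ W_\zeta=z\,;\ \zeta<s+\delta\,;\ M_\zeta>m]>0$.
\end{prop}

\begin{proof}
If $P[B\,;\,W_s=z]>0$ there is nothing to prove, so assume that $W_s\ne z$ on
$B$. For $t\ge s$, set
$$Y_t=M_t-\theta\,|W_t-z|-\frac{t-s}{\delta},$$
where $\theta>0$ is so small that $P[B\,;\,Y_s>m]>0$. The inequality
$Y_\zeta>m$ implies both $M_\zeta>m$ and $\zeta<s+\delta$. So it is enough to
prove that $P[B\,;\,W_\zeta=z\,;\,Y_\zeta>m]>0$.

\paragraph{First step:} choice of an index and of a starting time.

Let $y$ be the essential supremum on $B$ of $\sup_{[s,\zeta)}Y$, so that
$m<y\le1$. Put $x=\theta\delta/2$, and choose $q$ with
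$$\max(m,\ y-\theta x/2)<q<y.$$
Consider the stopping times
$\tau_n=\inf\{t\ge s:\ W^n_t=0,\ Y_t\ge q\}$. With positive probability on $B$,
the continuous process $Y$ exceeds $q$ on some open subinterval of $[s,\zeta)$.
By Proposition~\ref{dense}, there is an $n$ such that
$P[B\,;\,\tau_n<\zeta]>0$. Let $k$ be the least such $n$. Then, almost surely
on $B$, for every $t\in[s,\zeta)$,
\begin{gather}
Y_t\le y,\label{top}\\
Y_t\ge q\ \Longrightarrow\ W^j_t\ne0\ \text{ for all }j<k.\label{least}
\end{gather}
Write $\tau=\tau_k$. From now on we work conditionally on the event
$B\cap\{\tau<\zeta\}$, which belongs to $\fc_\tau$. We have $W^k_\tau=0$ and
$Y_\tau\ge q$, and the distance $\ell=|W_\tau-z|$ lies in $(0,R)$. By
\eqref{least}, $W^j_\tau\ne0$ for all $j<k$.

\paragraph{Second step:} the motion after time $\tau$.

By (a) and the strong Markov property,
$$\beta_u=\sgn(z-W_\tau)\Big(\prod_{j<k}\sgn W^j_\tau\Big)\,W^k_{\tau+u},
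\qquad u\ge0,$$
is a Brownian motion from $0$, independent of $\fc_\tau$. By (c), up to and
including the first time after $\tau$ at which one of $W^0,\ldots,W^{k-1}$
vanishes,
\begin{equation}\label{rigid}
|W_{\tau+u}-z|=|\ell-\beta_u|,\qquad
W^j_{\tau+u}=W^j_\tau\pm\beta_u\quad(j<k),
\end{equation}
with $\fc_\tau$-measurable signs. Each of the $k$ expressions
$W^j_\tau\pm\beta_u$ vanishes for exactly one value of $\beta_u$, and this value
is not $0$. Let $(-a,b)$ be the largest open interval around $0$ containing none
of these values; $a$ and $b$ are $\fc_\tau$-measurable, with values in
$(0,\infty]$. Then \eqref{rigid} holds up to and including the exit time of
$\beta$ from $(-a,b)$, and at that time some $W^j$ with $j<k$ vanishes.

\paragraph{Third step:} a move towards $z$ that increases $Y$.

Let $d=\min(\ell,b,x)$, and let $\xi$ be the first time at which $|\beta|=d$. By
optional stopping, $M_{\tau+\xi}-M_\tau$ and $\xi-d^2$ both have mean zero.
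Hence the event
$$H=\big\{M_{\tau+\xi}-M_\tau\ge(\xi-d^2)/\delta\big\}$$
has positive probability. The whole path $|W^k|$ is measurable for
$\hc=\fc_\tau\vee\sigma(|\beta|)$. By Lemma~\ref{even}, so is the process $M$.
Since $\xi$ is $\hc$-measurable too, we have $H\in\hc$ up to a null set.

Apply Lemma~\ref{signs} with $\eta=\min(a,d,R-\ell)$. The event
$$H'=H\cap\{\beta>-\eta\text{ on }[0,\xi]\}$$
has positive probability. On $H'$ we have $-\eta<\beta<d$ on $[0,\xi)$ and
$\beta_\xi=d$. So \eqref{rigid} holds on $[0,\xi]$. It gives $0<|W-z|<R$ on
$[\tau,\tau+\xi)$ and $|W_{\tau+\xi}-z|=\ell-d$. As $d\le x=\theta\delta/2$,
\begin{equation}\label{gain}
Y_{\tau+\xi}=Y_\tau+(M_{\tau+\xi}-M_\tau)+\theta d-\frac{\xi}{\delta}
\ \ge\ q+\theta d-\frac{d^2}{\delta}\ \ge\ q+\frac{\theta d}{2}.
\end{equation}

\paragraph{Fourth step:} the move ends at $z$.

On $H'\cap\{d<\ell\}$ we have $\tau+\xi<\zeta$, and there are two cases.
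\begin{itemize}
\item If $d=x$, then \eqref{gain} gives $Y_{\tau+\xi}>y$, contrary to
\eqref{top}.
\item If $d=b$, then some $W^j$ with $j<k$ vanishes at time $\tau+\xi$, while
$Y_{\tau+\xi}\ge q$ by \eqref{gain}. This is contrary to \eqref{least}.
\end{itemize}
So $d=\ell$ almost surely on $H'$. On this event $\zeta=\tau+\xi$, $W_\zeta=z$
and $Y_\zeta\ge q>m$.
\end{proof}

\section{Approximation of continuous functions}\label{approximation}

We now alternate recentring with short periods of free motion.

\begin{prop}\label{support}{\bf (Invariant events charge every tube)}
Let $A$ be an invariant event with $P(A)>0$. For all $f\in\ww$ and $t,\rho>0$,
$$P\big[A\,;\ \|W-f\|_t<3\rho\big]>0.$$
\end{prop}

\begin{proof}
For an integer $N\ge1$, put $\delta=t/N$, $t_i=i\delta$ and
$p=P[\|W\|_\delta\ge\rho]$. Doob's inequality gives $p\le3\delta^2/\rho^4$.
Choose $N$ so large that $Np<P(A)$ and that $f$ oscillates by less than $\rho$
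on each interval $[t_i,t_{i+1}]$, $0\le i<N$. Let $M$ be the martingale of $A$.
We show by induction that the events
$$B_i=\big\{\|W-f\|_{t_i}<3\rho,\ \ |W_{t_i}-f(t_i)|<2\rho,\ \
M_{t_i}>(N-i)p\big\},\qquad0\le i\le N,$$
have positive probability. This is true for $i=0$, since $M_0=P(A)$.

Assume that $P(B_i)>0$ for some $i<N$. Apply Proposition~\ref{key} to $B_i$,
with $s=t_i$, $z=f(t_i)$, $R=2\rho$ and $m=(N-i)p$. The event
$$G=B_i\cap\{W_\zeta=f(t_i),\ \zeta<t_{i+1},\ M_\zeta>(N-i)p\}\in\fc_\zeta$$
has positive probability. Let $C$ be the event that
$|W_{\zeta+u}-W_\zeta|<\rho$ for all $u\le\delta$. By the strong Markov
property, $P[C|G]=1-p$. Since $M\le1$, optional stopping gives
$$\ee[M_{t_{i+1}}\ind_C\,|\,G]\ \ge\ \ee[M_{t_{i+1}}|\,G]-p
\ =\ \ee[M_\zeta\,|\,G]-p\ >\ (N-i-1)p\ \ge\ 0.$$
So $M_{t_{i+1}}>(N-i-1)p$ on a part of $G\cap C$ of positive probability. On
$G\cap C$, the distance $|W-f(t_i)|$ is less than $2\rho$ on $[t_i,\zeta]$ and
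less than $\rho$ on $[\zeta,t_{i+1}]$. That part is therefore contained in
$B_{i+1}$, which completes the induction.

Finally, $B_N\in\fc_t$ and $M_t>0$ on $B_N$, so
$P(A\cap B_N)=\ee[M_t\ind_{B_N}]>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be a nonempty CU-open set, and let $A$ be the set of paths whose orbit
avoids $U$. Then $A\subset T^{-1}(A)$, so $A$ is invariant. Since
$A\cap U=\emptyset$, Proposition~\ref{support} forces $P(A)=0$. The CU topology
has a countable base, so almost every orbit is CU-dense. By Lemma~\ref{cucz}, it
is then CUCZ-dense.
\end{proof}

\section{Comparison with earlier methods}\label{comparison}

\subsection{The proofs of Malric and of Brossard and Leuridan}

Both proofs \cite{M12,BL} construct successive preimages of a Brownian path,
prescribing finitely many signs of excursions at each stage. Lemma~\ref{signs}
is the form of this idea used here. The map $r\mapsto\overline{r}-r$ is taken
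from~\cite{BL}, where Lemma~\ref{flatten} is proved by counting oscillations.

Most of the work in those proofs goes into shaping one part of the path without
spoiling the part already built. In~\cite{BL} this requires partial inverses of
$T$, their almost everywhere continuity for the CUCZ topology, and a comparison
of the sets they can reach. One must then make the zeros dense, build
excursions of prescribed height, lift pieces of paths, and run an induction on
piecewise affine targets. None of these steps is needed above. We only ever
extend the path forward in time, so the part already built does not change, and
the single inequality $M>m$ records that $A$ is still within reach.

\subsection{Work on ergodicity}

The idea of reflecting the path at a zero of $W^k$, while the lower iterates
stay away from $0$, is due to Prokaj \cite[Proposition 1]{P13}. The affine
relations \eqref{rigid}, and the levels at which they break down, also play a
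central role in~\cite{Ling}. Prokaj's criterion requires the lower iterates to
be far from $0$ in a quantitative sense. Ling's proof of exactness starts from
Malric's results and from the criteria of \cite{P13,P14}. It supplies the
quantitative input through an interval cutting argument and an entrance
estimate, the latter obtained by excursion theory on the natural extension of
$T$.

Proposition~\ref{key} needs no such estimate. Penalizing a function and looking
near its maximum is the usual device of maximum principles; what we add is the
choice of the least index, which allows the distances $a$ and $b$ to be
arbitrarily small. In return, the argument gives no lower bound on the
probabilities involved, and it does not prove ergodicity.

\end{document}
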